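\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}
\title[Counting resonances without a trace formula]{Counting Pollicott--Ruelle resonances \\ without a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper and lower bounds of Jin and Tao on the number of Pollicott--Ruelle resonances in a strip, for Axiom A flows with strong transversality. Both bounds come from splitting a time average of the transfer operator into a small operator and an operator of finite rank. The argument includes the meromorphic continuation of the resolvent, and it lowers the exponent of the upper bound from $n+1$ to the dimension $n$.
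\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $\varphi^t=e^{tX}$ be a $C^\infty$ flow on a closed Riemannian manifold $M$ of dimension $n$. The resonances of Pollicott \cite{pollicott} and Ruelle \cite{ruelle} are the complex frequencies in the correlations of the transfer operator $U_tu=u\circ\varphi^{-t}$. To define them, put $P=-iX$ and
\begin{equation}
\label{e:resolvent}
R(\lambda)=(P-\lambda)^{-1}=i\int_0^\infty e^{i\lambda t}U_t\,dt:C^\infty(M)\to\Dcal'(M),\qquad \Im\lambda>0.
\end{equation}
Meddane \cite{meddane} showed that $R(\lambda)$ continues meromorphically to $\CC$ when the flow is Axiom A and strongly transversal (see Section \ref{s:dynamics}). Its poles are the resonances, and the multiplicity of a resonance is the rank of the residue. We write $\Res(P)$ for the resonances repeated with multiplicity, and
$$N_\beta(E)=\#\{\lambda\in\Res(P):|\lambda|\leq E,\ \Im\lambda>-\beta\}.$$

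Our aim is a direct proof of the following theorem. With $E^{n+1}$ in place of $E^n$, it is the main result of Jin--Tao \cite[Theorem 1.2]{JT}.

\begin{thm}
\label{t:main}
Let $\varphi^t$ be a strongly transversal Axiom A flow. For every $\beta>0$ there is $C>0$ such that
\begin{equation}
\label{e:upper}
N_\beta(E)\leq CE^n+C,\qquad E>0.
\end{equation}
If the flow has a closed orbit, then for every $\delta\in(0,1)$ there are $\beta,C>0$ such that
\begin{equation}
\label{e:lower}
N_\beta(E)\geq C^{-1}E^\delta-C,\qquad E>0.
\end{equation}
\end{thm}

We study the resonances through the bounded operator
\begin{equation}
\label{e:L}
L=\frac1{2\ell}\int_{1-\ell}^{1+\ell}U_t\,dt,\qquad 0<\ell\leq\tfrac12,
\end{equation}
where $\ell$ is comparable to $1/E$. The main ingredient is a decomposition of $L$.

\begin{thm}
\label{t:split}
Let $\varphi^t$ be as above and let $0<r\leq\frac12$. There are a Hilbert space $C^\infty(M)\subset\Hcal\subset\Dcal'(M)$ and a constant $C$, both independent of $\ell$, such that on $\Hcal$
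$$L=B+K,\qquad \|B\|\leq r^2,\qquad \|K\|\leq C,\qquad \rank K\leq C\ell^{-n}.$$
\end{thm}

\subsection{Previous works and the method of the proof}
For Anosov flows, \eqref{e:upper} is contained in the work of Faure--Sj\"ostrand \cite{FS}, and a weaker form of \eqref{e:lower} is due to Jin--Zworski \cite{JZ}, with a step supplied in \cite{flat}. For the different problem of counting in large discs, see J\'ez\'equel \cite{jezequel}.

The proof in \cite{JT} starts from \cite{meddane} and reduces to open hyperbolic systems, one for each basic set. There it uses the theory of Dyatlov--Guillarmou \cite{DG} to establish a local trace formula. This requires wavefront set and flat trace estimates for a modified resolvent, the Atiyah--Bott--Guillemin formula, and bounds for a zeta function along contours that avoid its zeros.

None of these results is used here. We rely on classical stable manifold theory and the pseudodifferential calculus, and proceed in three steps.
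\begin{itemize}
\item Transversality gives a quadratic form on $T^*M$ that increases along the flow in the characteristic set of $P$. An explicit formula turns it into a global escape function, and Gr\"onwall's inequality then gives Theorem \ref{t:split}.
\item One determinant estimate bounds both the number of eigenvalues of $L$ and the traces of $L^k-B^k$. The first bound is \eqref{e:upper}.
\item For a mollifier $J$ with nonnegative kernel, $L^kJ$ also has a nonnegative kernel. Its trace is therefore at least the contribution of a thin tube around one closed orbit. Comparison with the second step gives \eqref{e:lower}.
\end{itemize}

Several of the ideas are borrowed. Expressing transversality or hyperbolicity by the absence of bounded orbits goes back to Ma\~n\'e \cite{mane}; see also \cite{CFS}. Quadratic Lyapunov forms are due to Lewowicz \cite{lewowicz}, and the Sobolev spaces built from an escape function to Faure--Roy--Sj\"ostrand \cite{FRS} and \cite{FS}. Time averages of transfer operators appear in \cite{tsujii,BGHW}. Liverani \cite{liverani} compared mollified traces with eigenvalues for Anosov maps, using an exponentially small mollification scale, and Section \ref{s:traces} adapts his idea. Counting with a determinant, as in \cite{JT}, is standard in scattering theory. The use of positivity in a shrinking time window around a long period comes from \cite{SZ,GZ,JZ,JT}.

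\subsection{Organization of the paper}
Section \ref{s:prelim} constructs the escape function and the spaces. Section \ref{s:upper} proves Theorem \ref{t:split}, the continuation of $R(\lambda)$, and \eqref{e:upper}. The bound \eqref{e:lower} is proved in Section \ref{s:lower}, and Section \ref{s:further} comments on the scope of the argument.

\section{Setup and preliminaries}
\label{s:prelim}

\subsection{Dynamics of Axiom A flows}
\label{s:dynamics}
A closed orbit means a nonconstant periodic orbit. The flow is Axiom A if its nonwandering set $\Omega$ is the disjoint union of finitely many hyperbolic fixed points and a hyperbolic set which is the closure of the closed orbits. We need two classical facts about the strong stable and unstable manifolds; see \cite[Chapters 5 and 6]{FH}.
\begin{itemize}
\item[(D1)] Every $x\in M$ lies in $W^u(x_-)\cap W^s(x_+)$ for some $x_\pm\in\Omega$.
\item[(D2)] If $v\in T_xW^s(x_+)$, then $|d\varphi^tv|\to0$ as $t\to+\infty$. If $v\in T_xW^u(x_-)$, the same holds as $t\to-\infty$.
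\end{itemize}
The tangent space of a weak stable or unstable manifold is obtained from that of the strong one by adding $\RR X$. So the strong transversality condition of \cite{meddane,JT} reads
\begin{equation}
\label{e:T}
T_xW^u(x_-)+T_xW^s(x_+)+\RR X(x)=T_xM\quad\text{for }x\in W^u(x_-)\cap W^s(x_+).
\end{equation}

\subsection{An escape function on the cotangent bundle}
Let $p(x,\xi)=\langle\xi,X(x)\rangle$. Its Hamiltonian flow
$$\Phi^t(x,\xi)=e^{tH_p}(x,\xi)=(\varphi^t(x),d\varphi^t(x)^{-T}\xi)$$
is linear on fibers and preserves $p$. Fix $\nu>0$ with
\begin{equation}
\label{e:nu}
\big|H_p|\xi|^2\big|\leq\nu|\xi|^2.
\end{equation}
Then $|\Phi^t\zeta|^2\leq e^{\nu|t|}|\zeta|^2$ for $\zeta\in T^*M$, and by duality $\varphi^t$ is $e^{\nu|t|}$-Lipschitz.

\begin{lem}
\label{l:quadratic}
There is $q\in C^\infty(T^*M)$, a real quadratic form on each fiber, such that $H_pq\geq|\xi|^2$ on $p^{-1}(0)$.
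\end{lem}

\begin{proof}
Suppose that $\zeta=(x,\xi)\in p^{-1}(0)$ has a bounded orbit, and take $x_\pm$ from (D1). The pairing $\langle\Phi^t\zeta,d\varphi^tv\rangle$ is constant in $t$, so by (D2) the covector $\xi$ annihilates $T_xW^s(x_+)$ and $T_xW^u(x_-)$. It also annihilates $X(x)$. Hence $\xi=0$ by \eqref{e:T}.

The unit covectors in $p^{-1}(0)$ form a compact set. So there is $\tau>0$ such that each $\zeta\in p^{-1}(0)$ satisfies $|\Phi^t\zeta|\geq2|\zeta|$ for some $|t|\leq\tau$. Repeating this $k$ times, we find $|t|\leq k\tau$ with $|\Phi^t\zeta|^2\geq4^k|\zeta|^2$. With $T=k\tau+1$ and $k$ large and fixed, \eqref{e:nu} gives
$$\frac1{2T}\int_{-T}^T|\Phi^t\zeta|^2\,dt\geq\frac{e^{-\nu}4^k}{T}|\zeta|^2\geq2|\zeta|^2,\qquad \zeta\in p^{-1}(0).$$
Define
$$q(\zeta)=\frac1{2T}\int_0^T(T-t)\big(|\Phi^t\zeta|^2-|\Phi^{-t}\zeta|^2\big)\,dt.$$
Integration by parts gives $H_pq(\zeta)=\frac1{2T}\int_{-T}^T|\Phi^t\zeta|^2dt-|\zeta|^2$.
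\end{proof}

Below, $S^k$ is the usual symbol class $S^k_{1,0}(T^*M)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\begin{prop}
\label{p:escape}
There are a real function $G\in m\log\langle\xi\rangle+S^0$, with $m\in S^0$, and a constant $C_1$ such that on all of $T^*M$
\begin{equation}
\label{e:escape}
H_pG\leq0\qquad\text{and}\qquad H_pG\leq-1+C_1\frac{1+p^2}{\langle\xi\rangle^2}.
\end{equation}
\end{prop}

\begin{proof}
After multiplying $q$ by a large constant, we have $H_pq\geq(2\nu+1)|\xi|^2$ on a cone $\{p^2\leq\kappa|\xi|^2\}$ with $\kappa>0$. Put
$$f_\pm=|\xi|^2\pm q-C_0p^2,\qquad w_\pm=f_\pm/|\xi|^2,$$
with $C_0$ so large that $f_\pm<0$ outside this cone. From $H_pp=0$ and \eqref{e:nu} we get
$$\pm H_pf_\pm\geq(\nu+1)|\xi|^2\ \text{ where }w_\pm\geq0,\qquad
\pm H_pw_\pm\geq1\ \text{ where }0\leq w_\pm\leq1.$$
Take smooth nondecreasing functions $\chi,\theta$ on $\RR$. We require $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$, while $\theta=0$ on $(-\infty,1]$ and $\theta=\log$ on $[3,\infty)$. Set
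$$G_\pm=\chi(w_\pm)\,\theta(f_\pm).$$
These functions vanish near the zero section. For large $|\xi|$ they equal $\chi(w_\pm)(2\log|\xi|+\log w_\pm)$, so they have the required form. The product rule gives
$$\pm H_pG_\pm\geq\chi(w_\pm)\,\theta'(f_\pm)\,|\xi|^2\geq0.$$

Suppose that $|\xi|^2\geq\max(6,2C_0p^2)$. Then $w_++w_-\geq1$, so for one of the signs $w_\pm\geq\frac12$ and $f_\pm\geq3$. For that sign $\pm H_pG_\pm\geq1/w_\pm\geq c$, where $c>0$ exists because $w_\pm$ is bounded. On the rest of $T^*M$, the function $(1+p^2)/\langle\xi\rangle^2$ has a positive lower bound. Thus $G=(G_--G_+)/c$ satisfies \eqref{e:escape}.
\end{proof}

\subsection{Preliminaries on semiclassical analysis}
Let $\Op_h$ be a semiclassical quantization on $M$. For $s>0$ put
$$A=\Op_h(e^{sG}),\qquad \Lambda=(1-h^2\Delta)^{1/2}.$$
The symbol $e^{sG}$ is elliptic of variable order $sm$. We use the following standard facts, for fixed $s$ and small $h$. For variable orders see \cite[Appendix A]{FRS}, and for the semiclassical calculus see \cite[\S8.3 and Chapters 9, 14]{zworski}.
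\begin{itemize}
\item[(S1)] $A$ is invertible on $C^\infty(M)$ and on $\Dcal'(M)$, with pseudodifferential inverse. For each integer $j$, the norm $\|u\|_j=\|\Lambda^jAu\|_{L^2}$ defines a Hilbert space $\Hcal^j\subset\Dcal'(M)$ in which $C^\infty(M)$ is dense.
\item[(S2)] For fixed $h$, a bounded family in $\Psi^k(M)$ is uniformly bounded from $\Hcal^j$ to $\Hcal^{j-k}$.
\item[(S3)] The commutator formula for $[X,\Lambda^jA]$ gives
$$(\Lambda^jA)X(\Lambda^jA)^{-1}=X-\Op_h\big(H_p(sG+j\log\langle\xi\rangle)\big)+\Ocal_{s,j}(h)_{L^2\to L^2}.$$
\item[(S4)] (Sharp G\aa rding inequality.) If $b\in S^1$ and $b\leq0$, then
$$\Re\langle\Op_h(b)v,v\rangle_{L^2}\leq C_bh\|v\|_{L^2}^2.$$
\item[(S5)] (Weyl bound.) For fixed $h$ and $\omega\geq1$, $\rank\mathbf 1_{[0,\omega]}(\Lambda)\leq C\omega^n$. In particular the inclusion $\Hcal^{n+1}\to\Hcal^0$ is of trace class.
\end{itemize}

\subsection{Energy estimates}
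Put
$$a=1+\nu+\sup|\Div X|.$$
It is essential for the lower bound that $a$ does not depend on $s$.

\begin{lem}
\label{l:energy}
For every $s>0$ there are $h,C>0$ such that, for $u\in C^\infty(M)$,
\begin{align}
\label{e:energy1}
-\Re\langle Xu,u\rangle_j&\leq a\|u\|_j^2,\qquad j=0,-1,\\
\label{e:energy2}
-\Re\langle Xu,u\rangle_0&\leq(a-s)\|u\|_0^2+C\big(\|u\|_{-1}^2+\|Xu\|_{-1}^2\big).
\end{align}
\end{lem}

\begin{proof}
In this proof, norms and products without a subscript are those of $L^2$. Let $v=\Lambda^jAu$. By (S3) and integration by parts,
\begin{equation}
\label{e:conjugated}
\begin{split}
-\Re\langle Xu,u\rangle_j\leq{}&\Re\big\langle\Op_h\big(H_p(sG+j\log\langle\xi\rangle)\big)v,v\big\rangle\\
&+\big(\tfrac12\sup|\Div X|+C_sh\big)\|v\|^2.
\end{split}
\end{equation}
The symbol here is at most $\nu/2$, by \eqref{e:nu} and \eqref{e:escape}. So (S4) gives \eqref{e:energy1} for small $h$.

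Now let $j=0$. The operators $\Lambda^{-1}$ and $h\Lambda^{-1}X$ have principal symbols $1/\langle\xi\rangle$ and $ip/\langle\xi\rangle$. The second inequality in \eqref{e:escape} and (S4) therefore give
$$\Re\langle\Op_h(H_pG)v,v\rangle\leq(-1+Ch)\|v\|^2+C_1\|\Lambda^{-1}v\|^2+C_1h^2\|\Lambda^{-1}Xv\|^2.$$
We have $\|\Lambda^{-1}v\|=\|u\|_{-1}$. Since $\Lambda^{-1}\Op_h(H_pG)$ is uniformly bounded on $L^2$, (S3) also gives $\|\Lambda^{-1}Xv\|\leq\|Xu\|_{-1}+C_s\|v\|$. Inserting these bounds in \eqref{e:conjugated} proves \eqref{e:energy2} for small $h$.
\end{proof}

From now on $h$ is fixed in terms of $s$, and $\Hcal=\Hcal^0$. For smooth $u$ we have $\partial_t\|U_tu\|_j^2=-2\Re\langle XU_tu,U_tu\rangle_j$. By \eqref{e:energy1} and density, $U_t$ is a strongly continuous semigroup on $\Hcal^0$ and on $\Hcal^{-1}$, and
\begin{equation}
\label{e:growth}
\|U_t\|_{\Hcal^j\to\Hcal^j}\leq e^{at}\quad(t\geq0),\qquad \|L\|_{\Hcal^j\to\Hcal^j}\leq e^{2a},\qquad j=0,-1.
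\end{equation}
We denote its generator on $\Hcal$ by $-iP$. For $\Im\lambda>a$, the resolvent of $P$ on $\Hcal$ is given by the integral \eqref{e:resolvent}.

\section{Upper bound on the number of resonances}
\label{s:upper}

Fix $r\in(0,\frac12]$, and then $s>a$ with $e^{a+(a-s)/2}\leq r^2/2$. Constants may depend on $r$, but never on $\ell$ or on the parameters $k,\varepsilon$ introduced later.

\subsection{Decomposition of the averaged operator}

\begin{proof}[Proof of Theorem \ref{t:split}]
For $u\in C^\infty(M)$, let $v(t)=\frac1{2\ell}\int_t^{t+2\ell}U_{t'}u\,dt'$. Then $v(1-\ell)=Lu$ and
$$\partial_tv=-Xv=\frac{U_{t+2\ell}u-U_tu}{2\ell}.$$
By \eqref{e:growth}, $\|v(0)\|_0\leq e^a\|u\|_0$, and $\|v\|_{-1}+\|Xv\|_{-1}\leq C\ell^{-1}\|u\|_{-1}$ for $0\leq t\leq1$. On this interval \eqref{e:energy2} becomes
$$\partial_t\|v\|_0^2\leq2(a-s)\|v\|_0^2+C\ell^{-2}\|u\|_{-1}^2.$$
Apply Gr\"onwall's inequality up to time $1-\ell\geq\frac12$. By the choice of $s$, there is $C_2\geq1$ such that
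\begin{equation}
\label{e:LY}
\|Lu\|_0\leq\tfrac12r^2\|u\|_0+C_2\ell^{-1}\|u\|_{-1}.
\end{equation}
This extends to $u\in\Hcal$ by density.

Let $\omega=2C_2/(r^2\ell)$ and $\Pi=A^{-1}\mathbf 1_{[0,\omega]}(\Lambda)A$. This is an orthogonal projection on $\Hcal$. By the spectral theorem and (S5),
\begin{equation}
\label{e:Pi}
\|(I-\Pi)u\|_{-1}\leq\omega^{-1}\|u\|_0,\qquad \|\Pi u\|_0\leq\omega\|u\|_{-1},\qquad\rank\Pi\leq C\ell^{-n}.
\end{equation}
Take
$$B=L(I-\Pi),\qquad K=L\Pi.$$
Then $\|B\|\leq r^2$ by \eqref{e:LY} and \eqref{e:Pi}, and $\|K\|\leq e^{2a}$ by \eqref{e:growth}.
\end{proof}

\subsection{Resonances and eigenvalues}
Consider the entire function
$$F(\lambda)=\frac1{2\ell}\int_{1-\ell}^{1+\ell}e^{-it\lambda}\,dt=e^{-i\lambda}\,\frac{\sin\ell\lambda}{\ell\lambda}.$$
Resonances satisfy $\Im\lambda\leq0$, since \eqref{e:resolvent} converges for $\Im\lambda>0$. In the lower half-plane,
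\begin{equation}
\label{e:F}
|F(\lambda)|\leq\min\big(e^{\Im\lambda/2},\ (\ell|\lambda|)^{-1}\big).
\end{equation}

\begin{lem}
\label{l:mapping}
The family $R(\lambda)$ continues meromorphically to $\CC$. The eigenvalues of $L$ on $\Hcal$ with modulus greater than $r$, repeated with algebraic multiplicity, are exactly the numbers
$$F(\lambda),\qquad \lambda\in\Res(P),\quad |F(\lambda)|>r.$$
\end{lem}

\begin{proof}
By Theorem \ref{t:split} and analytic Fredholm theory, $(L-\mu)^{-1}$ is meromorphic in $|\mu|>r^2$ with poles of finite rank. Averaging the identity
$$U_t-e^{-it\lambda}=-i(P-\lambda)\int_0^te^{-i\lambda(t-t')}U_{t'}\,dt'$$
over $t$ gives $L-F(\lambda)=(P-\lambda)Y(\lambda)$, where $Y$ is an entire family of bounded operators commuting with $P$ and $L$. Hence
$$(P-\lambda)^{-1}=Y(\lambda)(L-F(\lambda))^{-1}$$
is meromorphic on $\{|F|>r^2\}$ with poles of finite rank.

As $\ell\to0$, these open sets cover the half-plane $\Im\lambda>2\log r$. So the resolvent of $P$ on $\Hcal$ is meromorphic there, and it continues $R(\lambda)$. Since $r$ is arbitrary, the first claim follows. Since $C^\infty(M)$ is dense in $\Hcal$, the resonances in this half-plane are the eigenvalues of $P$ on $\Hcal$, with their algebraic multiplicities. By \eqref{e:F}, the half-plane contains $\{|F|>r\}$.

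Let $|\mu|>r$, and let $V$ be the generalized eigenspace of $L$ at $\mu$. It is finite dimensional and invariant under $U_t$. So it lies in the domain of $P$, and $L|_V=F(P|_V)$. Thus $V$ is spanned by generalized eigenvectors of $P$ whose eigenvalues satisfy $F(\lambda)=\mu$. Conversely, $L=F(P)$ on the generalized eigenspace of $P$ at any such $\lambda$, so that space lies in $V$.
\end{proof}

\subsection{A determinant estimate}

\begin{lem}
\label{l:det}
Let $L=B+K$ be a bounded operator on a Hilbert space, with $\|B\|\leq r/2$ and $K$ of finite rank. Let $\mu_1,\dots,\mu_N$ be its eigenvalues of modulus greater than $r$, repeated with algebraic multiplicity. Put $\sigma=\rank K\cdot\log(1+2\|K\|/r)$. Then, for $k\geq1$,
$$\sum_{j=1}^N\log\frac{|\mu_j|}r\leq\sigma,\qquad |\tr(L^k-B^k)|\leq\sum_{j=1}^N|\mu_j|^k+2k\sigma r^k.$$
\end{lem}

\begin{proof}
By scaling, assume $r=1$. The function
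$$D(z)=\det\big(I-zK(I-zB)^{-1}\big)=\det\big((I-zL)(I-zB)^{-1}\big)$$
is holomorphic in $|z|<2$, with $D(0)=1$ and $|D(z)|\leq e^\sigma$ for $|z|\leq1$. Its logarithmic derivative is
$$-\frac{D'(z)}{D(z)}=\tr\big(L(I-zL)^{-1}-B(I-zB)^{-1}\big).$$
Taking residues shows that the zeros of $D$ in $|z|<1$ are $z_j=1/\mu_j$, with multiplicity. Expanding at $0$ shows that the coefficient of $z^k$ in $\log D$ is $-\tr(L^k-B^k)/k$.

Factor out the zeros:
$$D(z)=e^{g(z)}\prod_{j=1}^N\frac{z_j-z}{1-\bar z_jz},\qquad g(z)=\sum_{k\geq0}g_kz^k,\qquad |z|<1.$$
The product has modulus one on the unit circle, so $\Re g\leq\sigma$ by the maximum principle. At $z=0$ this reads $\sum_j\log|\mu_j|=\Re g_0\leq\sigma$, which is the first inequality.

Carath\'eodory's coefficient inequality, applied to $\sigma-g$, gives $|g_k|\leq2(\sigma-\Re g_0)\leq2\sigma$. Comparing the coefficients of $z^k$ in $\log D$, we obtain
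$$\tr(L^k-B^k)=\sum_{j=1}^N\big(\mu_j^k-\bar\mu_j^{-k}\big)-kg_k.$$
The second inequality follows, because $|\mu_j^k-\bar\mu_j^{-k}|=|\mu_j|^k-|\mu_j|^{-k}$.
\end{proof}

Since $r^2\leq r/2$, the lemma applies to the operator of Theorem \ref{t:split}, with $\sigma\leq C\ell^{-n}$.

\subsection{Proof of the upper bound}
It suffices to consider $E\geq2$. Take $r=e^{-\beta}/4$ and $\ell=1/E$. We have $|\sin z/z|\geq\frac12$ for $|z|\leq1$, so every resonance counted by $N_\beta(E)$ satisfies $|F(\lambda)|\geq2r$. Lemmas \ref{l:mapping} and \ref{l:det} give
$$N_\beta(E)\log2\leq\sigma\leq CE^n.$$
This proves \eqref{e:upper}.\qed

\section{Lower bound on the number of resonances}
\label{s:lower}

Let $\gamma$ be a closed orbit. Multiplying $X$ by a positive constant multiplies the resonances by that constant, so we may assume that $\gamma$ has period $1$. We keep the notation of Section \ref{s:upper}. Let $N$ be the number of eigenvalues $\mu_j$ of $L$ with $|\mu_j|>r$. By Lemma \ref{l:mapping} and \eqref{e:F},
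\begin{equation}
\label{e:N}
|\mu_j|\leq1,\qquad N\leq N_\beta\big((r\ell)^{-1}\big)\quad\text{for }\beta=2\log(1/r).
\end{equation}

\subsection{A positive mollifier}

\begin{lem}
\label{l:mollifier}
For small $\varepsilon>0$ there is an operator $J$ with a smooth kernel $J(x,y)\geq0$ such that, for some $c_0,C>0$ independent of $\varepsilon$,
\begin{gather}
\label{e:Jpos}
J(x,y)\geq c_0\varepsilon^{-n}\quad\text{if }d(x,y)\leq c_0\varepsilon,\\
\label{e:Jnorm}
\|I-J\|_{\Hcal^0\to\Hcal^{-1}}\leq C\varepsilon,\qquad \|J\|_{\tr}\leq C\varepsilon^{-n-1}.
\end{gather}
Here $\|\cdot\|_{\tr}$ is the trace norm on $\Hcal$.
\end{lem}

\begin{proof}
Take a finite partition of unity $\chi_\alpha\geq0$ subordinate to coordinate charts. Take $\rho\in C_c^\infty(\RR^n)$ with $\rho\geq0$, $\rho(0)>0$ and $\int\rho=1$. Define
$$Ju=\sum_\alpha\varepsilon^{-n}\rho(\cdot/\varepsilon)*(\chi_\alpha u),$$
with each convolution taken in its own chart. The kernel is nonnegative and satisfies \eqref{e:Jpos}.

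The convolution has symbol $\hat\rho(\varepsilon\xi)$. The families $\varepsilon^{-1}(1-\hat\rho(\varepsilon\xi))$ and $\varepsilon^{n+1}\hat\rho(\varepsilon\xi)$ are bounded in $S^1$ and $S^{-n-1}$, respectively. By (S2), this gives the first bound in \eqref{e:Jnorm}, as well as $\|J\|_{\Hcal^0\to\Hcal^{n+1}}\leq C\varepsilon^{-n-1}$. The second bound then follows from (S5).
\end{proof}

\subsection{Trace estimates}
\label{s:traces}
We estimate the trace of $L^kJ$ on $\Hcal$ from both sides, for $k\geq1$ and small $\varepsilon\leq\ell$.

\begin{prop}
\label{p:above}
We have
$$|\tr(L^kJ)|\leq N+C\big(k\ell^{-n}r^k+\varepsilon^{-n-1}r^k+\varepsilon\ell^{-n-1}e^{2ak}\big).$$
\end{prop}

\begin{proof}
Write
$$L^kJ=(L^k-B^k)+B^kJ-(L^k-B^k)(I-J).$$
By Lemma \ref{l:det} and \eqref{e:N}, the first trace is at most $N+Ck\ell^{-n}r^k$ in modulus. By \eqref{e:Jnorm}, the second is at most $Cr^k\varepsilon^{-n-1}$. The third operator is
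$$(L^k-B^k)(I-J)=\sum_{j=0}^{k-1}B^jL\,\Pi\,L^{k-1-j}(I-J).$$
Each summand has rank at most $C\ell^{-n}$. We factor it as
$$\Hcal^0\xrightarrow{\ I-J\ }\Hcal^{-1}\xrightarrow{\ L^{k-1-j}\ }\Hcal^{-1}\xrightarrow{\ \Pi\ }\Hcal^0\xrightarrow{\ B^jL\ }\Hcal^0.$$
By \eqref{e:Jnorm}, \eqref{e:growth} and \eqref{e:Pi}, its norm is at most $C2^{-j}\varepsilon\ell^{-1}e^{2ak}$. Multiplying by the rank and summing over $j$ completes the proof.
\end{proof}

\begin{prop}
\label{p:below}
There is $c>0$ such that $\tr(L^kJ)\geq c\,\ell^{-1}e^{-2nak}$.
\end{prop}

\begin{proof}
We have $L^k=\int\psi_k(t)U_t\,dt$, where $\psi_k\geq0$ is the $k$-fold convolution of $\psi_1=(2\ell)^{-1}\mathbf 1_{[1-\ell,1+\ell]}$. Moreover,
\begin{equation}
\label{e:psi}
\psi_k(t)\geq2^{-k}\ell^{-1}\quad\text{for }|t-k|\leq\ell/2.
\end{equation}
This follows by induction, since $\psi_1(t-t')=(2\ell)^{-1}$ whenever $|t'-k|\leq\ell/2$ and $|t-k-1|\leq\ell/2$.

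The operator $L^kJ$ is smoothing. Its trace on $\Hcal$ is the $L^2$ trace of $AL^kJA^{-1}$, which by cyclicity is the $L^2$ trace of $L^kJ$. Thus
\begin{equation}
\label{e:diagonal}
\tr(L^kJ)=\int_\RR\int_M\psi_k(t)\,J(\varphi^{-t}(x),x)\,dx\,dt.
\end{equation}
The integrand is nonnegative, so we may restrict the integral to
$$|t-k|\leq c_1\varepsilon,\qquad d(x,\gamma)\leq c_1\varepsilon e^{-\nu k},$$
where $c_1\in(0,\frac12)$ is a small constant. The map $\varphi^{-k}$ fixes $\gamma$ pointwise and is $e^{\nu k}$-Lipschitz. On this region we therefore have
$$d(\varphi^{-t}(x),x)\leq(2+\sup|X|)\,c_1\varepsilon\leq c_0\varepsilon.$$
So \eqref{e:Jpos} and \eqref{e:psi} both apply. The tube around $\gamma$ has volume at least $c(\varepsilon e^{-\nu k})^{n-1}$, and \eqref{e:diagonal} gives
$$\tr(L^kJ)\geq c\cdot\varepsilon\cdot(\varepsilon e^{-\nu k})^{n-1}\cdot2^{-k}\ell^{-1}\cdot\varepsilon^{-n}=c\,\ell^{-1}\big(2e^{(n-1)\nu}\big)^{-k}.$$
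Finally, $2e^{(n-1)\nu}\leq e^{2na}$ because $a\geq1+\nu$.
\end{proof}

\subsection{Proof of the lower bound}
Let $\delta\in(0,1)$. The constant $a$ depends only on the flow and the metric, so we may choose
$$r=\exp\Big(-\frac{2na(n+1)(n+2)}{1-\delta}\Big).$$
For small $\ell$, put
$$\varepsilon=\ell^{n+2},\qquad k=\Big\lceil\frac{1-\delta}{2na}\log\frac1\ell\Big\rceil.$$
Then $r^k\leq\ell^{(n+1)(n+2)}$ and $e^{2nak}\leq C\ell^{\delta-1}$. The three error terms in Proposition \ref{p:above} are therefore bounded as $\ell\to0$, while Proposition \ref{p:below} gives $\tr(L^kJ)\geq c\,\ell^{-\delta}$. Hence
$$N\geq c\,\ell^{-\delta}-C.$$
Taking $\ell=(rE)^{-1}$ and using \eqref{e:N}, we obtain \eqref{e:lower} for large $E$, with $\beta=2\log(1/r)$. Enlarging $C$ covers the remaining $E$. This completes the proof of Theorem \ref{t:main}.\qed

\section{Further discussions}
\label{s:further}

\subsection{The role of hyperbolicity}
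Axiom A and transversality entered only in the first paragraph of the proof of Lemma \ref{l:quadratic}, to show that no nonzero covector in $p^{-1}(0)$ has a bounded orbit. This is why fixed points and connections between basic sets needed no separate treatment.

\subsection{Limits of the argument}
The local trace formula and the bounds for open hyperbolic systems in \cite{JT} are of independent interest. We bypass them and do not reprove them. Nor do we reach the exponent $\delta=1$ conjectured there. Controlling $\tr(B^kJ)$ forces $k$ to grow like $\log(1/\ell)$, and the factor $e^{-2nak}$ in Proposition \ref{p:below} then costs a small power of $\ell$.

\begin{thebibliography}{99}

\bibitem{CFS} R.~C. Churchill, J. Franke and J. Selgrade, \emph{A geometric criterion for hyperbolicity of flows}, Proc. Amer. Math. Soc. \textbf{62} (1977), 137--143.

\bibitem{DG} S. Dyatlov and C. Guillarmou, \emph{Pollicott--Ruelle resonances for open systems}, Ann. Henri Poincar\'e \textbf{17} (2016), 3089--3146.

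\bibitem{FRS} F. Faure, N. Roy and J. Sj\"ostrand, \emph{Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances}, Open Math. J. \textbf{1} (2008), 35--81.

\bibitem{FS} F. Faure and J. Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. \textbf{308} (2011), 325--364.

\bibitem{FH} T. Fisher and B. Hasselblatt, \emph{Hyperbolic flows}, European Mathematical Society, 2019.

\bibitem{BGHW} Y. Guedes Bonthonneau, C. Guillarmou, J. Hilgert and T. Weich, \emph{Ruelle--Taylor resonances of Anosov actions}, arXiv:2007.14275.

\bibitem{GZ} L. Guillop\'e and M. Zworski, \emph{The wave trace for Riemann surfaces}, Geom. Funct. Anal. \textbf{9} (1999), 1156--1168.

\bibitem{jezequel} M. J\'ez\'equel, \emph{Bound on the number of Ruelle resonances for Gevrey hyperbolic flows}, arXiv:2604.13702.

\bibitem{flat} L. Jin and Z. Tao, \emph{Flat trace estimates for Anosov flows}, preprint, 2022.

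\bibitem{JT} L. Jin and Z. Tao, \emph{Counting Pollicott--Ruelle resonances for Axiom A flows}, Comm. Math. Phys. \textbf{406} (2025), 26. Statements are quoted from arXiv:2306.02297.

\bibitem{JZ} L. Jin and M. Zworski, \emph{A local trace formula for Anosov flows}, with an appendix by F. Naud, Ann. Henri Poincar\'e \textbf{18} (2017), 1--35.

\bibitem{lewowicz} J. Lewowicz, \emph{Lyapunov functions and topological stability}, J. Differential Equations \textbf{38} (1980), 192--209.

\bibitem{liverani} C. Liverani, \emph{Fredholm determinants, Anosov maps and Ruelle resonances}, Discrete Contin. Dyn. Syst. \textbf{13} (2005), 1203--1215.

\bibitem{mane} R. Ma\~n\'e, \emph{Characterizations of AS diffeomorphisms}, in Geometry and Topology, Lecture Notes in Math. \textbf{597}, Springer, 1977, 389--394.

\bibitem{meddane} A. Meddane, \emph{A Morse complex for Axiom A flows}, arXiv:2107.08875.

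\bibitem{pollicott} M. Pollicott, \emph{On the rate of mixing of Axiom A flows}, Invent. Math. \textbf{81} (1985), 413--426.

\bibitem{ruelle} D. Ruelle, \emph{Resonances for Axiom A flows}, J. Differential Geom. \textbf{25} (1987), 99--116.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Lower bounds on the number of scattering poles}, Comm. Partial Differential Equations \textbf{18} (1993), 847--857.

\bibitem{tsujii} M. Tsujii, \emph{Quasi-compactness of transfer operators for contact Anosov flows}, Nonlinearity \textbf{23} (2010), 1495--1545.

\bibitem{zworski} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics \textbf{138}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
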